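\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\br{\mathbf r}
\def\bs{\mathbf s}
\def\bt{\mathbf t}
\def\bg{\mathbf g}
\def\bm{\mathbf m}
\def\nn{\langle n\rangle}
\def\cG{\mathcal G}
\def\cH{\mathcal H}
\def\cK{\mathcal K}
\def\cN{\mathcal N}
\def\cF{\mathcal F}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}
\title{Generalized dimension quotients for several normal subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Normal subgroups $R_1,\dots,R_n$ of a group $G$ determine a symmetric commutator subgroup $\|R\|$ and a symmetric product of ideals $\|\br\|\subseteq\Z[G]$. Ivanov, Mikhailov and Wu proved that the quotient of $G\cap(1+\|\br\|)$ by $\|R\|$ is annihilated by $2$ for $n=3$. They conjectured that it has no $p$-torsion for $n<2p-1$. We disprove the conjecture: for each $n\ge4$, every abelian group is such a quotient. Under the connectivity condition of Ellis and Mikhailov, which is vacuous for $n=3$, we prove the conjecture, bound the exponent in terms of $n$, and show that the $p$-torsion is annihilated by $p$ when $n=2p-1$. For three arbitrary normal subgroups we give explicit generators of the generalized dimension subgroup.
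\end{abstract}

\maketitle

\section{Introduction}

For a group $G$ and a two-sided ideal $\mathbf a$ of $\Z[G]$, the corresponding \emph{generalized dimension subgroup} is $D(G,\mathbf a)=G\cap(1+\mathbf a)$. This paper concerns an ideal built from normal subgroups $R_1,\dots,R_n$ of $G$, where $n\ge2$. Put $\nn=\{1,\dots,n\}$ and $\br_i=(R_i-1)\Z[G]$. For $I\subseteq\nn$, put
$$R_I=\bigcap_{i\in I}R_i,\qquad R^I=\prod_{i\in I}R_i,\qquad \br_I=\bigcap_{i\in I}\br_i,$$
with $R_\emptyset=G$. Let $(I,J)$ run over the ordered partitions of $\nn$ into two non-empty sets, and define
$$\|R\|=\|R_1,\dots,R_n\|=\prod_{(I,J)}[R_I,R_J],\qquad
\|\br\|=\|\br_1,\dots,\br_n\|=\sum_{(I,J)}\br_I\br_J.$$
Here $[x,y]=x^{-1}y^{-1}xy$. One has $\|R\|\subseteq D(G,\|\br\|)\subseteq R_{\nn}$, so the \emph{generalized dimension quotient}
$$Q=Q(G;R_1,\dots,R_n)=\frac{D(G,\|\br\|)}{\|R\|}$$
is an abelian group.

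For $n=2$ it is trivial \cite{BD}. The main theorem of Ivanov, Mikhailov and Wu \cite{IMW} says that $Q$ is annihilated by $2$ for $n=3$; see \cite{MPW} for earlier special cases and \cite{M} for a survey. In \cite[\S5.1]{IMW} they construct examples with $p$-torsion for $n=2p-1$, and they conjecture that $Q$ has no $p$-torsion whenever $n<2p-1$. We know of no later progress on this conjecture. We settle it here, and extend their theorem to all $n$.

Following Ellis and Mikhailov \cite{EM}, call a tuple of normal subgroups \emph{connected} if
$$R_IR^J=\bigcap_{i\in I}R_iR^J$$
for all sets of indices with $|I|\ge2$, $|J|\ge1$. Call an $n$-tuple \emph{almost connected} if all its $(n-1)$-subtuples are connected. Every pair is connected, so every triple is almost connected.

\begin{theorem}\label{main}
Let $(R_1,\dots,R_n)$ be almost connected and let $p$ be a prime.
\begin{enumerate}
\item There is a connected simplicial group $Y$ such that $Q$ is isomorphic to the kernel of the Hurewicz homomorphism $\pi_{n-1}(Y)\to H_{n-1}(Y)$.
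\item If $n<2p-1$, then $Q$ has no $p$-torsion. If $n=2p-1$, then the $p$-torsion of $Q$ is annihilated by $p$.
\item $Q$ is annihilated by $e^{8^n}$, where $e$ is the product of the primes not exceeding $(n+1)/2$.
\end{enumerate}
Conversely, for every $n\ge2p-1$ there is an almost connected $n$-tuple for which $Q$ has $p$-torsion.
\end{theorem}

The case $n=3$ recovers the theorem of \cite{IMW}. The set of primes in (3) is optimal, but we make no such claim for the power $8^n$. For three subgroups one can identify the subgroup itself.

\begin{theorem}\label{three}
For any normal subgroups $R,S,T$ of $G$, the group $D(G,\|\br,\bs,\bt\|)$ is generated by $\|R,S,T\|$ and the elements $[x,y]^m$ with
$$x\in R,\quad y\in S,\quad xy^{-1}\in T,\quad x^m\in(R\cap S)(R\cap T).$$
\end{theorem}

From four subgroups on, nothing in (2) or (3) survives without the connectivity condition.

\begin{theorem}\label{all}
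Let $n\ge4$ and let $B$ be any abelian group. There are a nilpotent group $G$ of class at most $3$ and normal subgroups $R_1,\dots,R_n$ with $Q(G;R_1,\dots,R_n)\cong B$. If $B$ is a finite $p$-group with $p$ odd, then $G$ can be chosen to be a finite $p$-group.
\end{theorem}

Thus the conjecture holds for $n\le3$ and fails for every pair $(n,p)$ with $4\le n<2p-1$. The classical dimension quotients behave differently. They can contain arbitrary torsion as the degree grows \cite{BM}, but in each fixed degree their exponent is bounded \cite{Sj}.

The proof of theorem \ref{main} has two steps, as in \cite{IMW}. In section \ref{sH} we bound the Hurewicz kernel of a connected simplicial group in every degree. In sections \ref{sC} and \ref{sP} we construct a simplicial group $\cG$ with
\begin{equation}\label{iso}
\pi_{n-1}(\cG)\cong\frac{R_{\nn}}{\|R\|},\qquad H_{n-1}(\cG)\cong\frac{\br_{\nn}}{\|\br\|},
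\end{equation}
whose Hurewicz homomorphism is $g\mapsto g-1$. The first isomorphism is a version of the main result of \cite{EM}. In place of the second, \cite[\S5.2]{IMW} gives a homomorphism from right to left and proposes using it to attack the conjecture. Section \ref{sE} contains the examples. Theorem \ref{all} comes from a single element of the free nilpotent group of class $3$ and rank $6$.

\section{Hurewicz kernels of simplicial groups}\label{sH}

\begin{proposition}\label{hur}
Let $Y$ be a connected simplicial group, $k\ge1$, and let $K$ be the kernel of $h:\pi_k(Y)\to H_k(Y)$.
\begin{enumerate}
\item $K$ is a torsion group, and its $p$-primary part is annihilated by $p^{8^k}$.
\item The $p$-primary part is zero if $k<2p-2$, and is annihilated by $p$ if $k=2p-2$.
\end{enumerate}
\end{proposition}

That $K$ is torsion goes back to Cartan and Serre, and the case $k=2$ is in \cite[\S2.3]{IMW}. Universal bounds are given in \cite{AP} for the Postnikov invariants of $H$-spaces in a range depending on the connectivity, and in \cite[\S1.1]{Be} for the Hurewicz kernel of infinite loop spaces. Our proof uses the classical method of power maps.

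The case $k=1$ is clear, so let $k\ge2$. Write $\pi_i=\pi_i(Y)$. The Postnikov sections $P_i$ of $Y$ are simplicial groups, $P_0$ is contractible, and the kernel of $P_i\to P_{i-1}$ is $K_i=K(\pi_i,i)$. The power map $\psi_m(y)=y^m$ commutes with homomorphisms and acts on homotopy groups as multiplication by $m$. The homology sequence of the map $Y\to P_{k-1}$ gives an exact sequence
\begin{equation}\label{tau}
H_{k+1}(P_{k-1})\xrightarrow{\ \tau\ }\pi_k\xrightarrow{\ h\ }H_k(Y),
\end{equation}
which commutes with $\psi_m$. The map $\tau$ is evaluation of the Postnikov invariant $\kappa_k\in H^{k+1}(P_{k-1};\pi_k)$.

\subsection{Eigenvalues of power maps}

\begin{lemma}\label{weights}
For any abelian group $M$, the group $H_d(P_i;M)$ has a filtration, invariant under all $\psi_m$, whose quotients are indexed by the sequences $(s_1,t_1,\dots,s_i,t_i)$ of non-negative integers with sum $d$. On such a quotient $\psi_m$ acts as $m^{t_1+\dots+t_i}$. The quotient is zero if, for some $j$, either $t_j=0$ and $s_j>0$, or $t_j=1$ and $s_j>j$.
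\end{lemma}

\begin{proof}
Choose a degreewise free simplicial abelian group $V$ of type $K(\pi_i,i-1)$. Applying the classifying space functor degreewise gives a model of $K_i$ and a spectral sequence
$$E^2_{s,t}=\pi_s(\Lambda^tV\otimes M)\Longrightarrow H_{s+t}(K_i;M).$$
Up to homotopy, $\psi_m$ is induced by multiplication by $m$ on $V$, so it acts as $m^t$ on the $t$th row. Moreover $E^2_{s,0}=0$ for $s>0$, and $E^2_{s,1}=0$ for $s>i$.

Now use induction on $i$. By the Serre spectral sequence, $H_d(P_i;M)$ is filtered by subquotients of the groups $H_a(P_{i-1};H_b(K_i;M))$ with $a+b=d$. These are in turn filtered by subquotients of the groups $H_a(P_{i-1};E^\infty_{s,t})$ with $s+t=b$. On the latter, $\psi_m$ acts as $m^t$ times its action through $P_{i-1}$.
\end{proof}

\begin{proof}[Proof of proposition \ref{hur}(1)]
Apply the lemma to $H_{k+1}(P_{k-1})$. There are $\binom{3k-2}{k+1}<8^k$ quotients. If $t=\sum t_j\le1$, a non-zero quotient would have total degree at most $k$. Hence $t\ge2$ on every non-zero quotient. By \eqref{tau}, $K$ inherits a filtration on whose quotients $\psi_m$ acts both as $m^t$ and as $m$. Taking $m=p$, each quotient is annihilated by $p(p^{t-1}-1)$. So it is a torsion group whose $p$-primary part is annihilated by $p$.
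\end{proof}

\subsection{Primitive classes}
For an $H$-space $Z$ with multiplication $\mu$, let $\Prim^d(Z;B)$ be the group of classes $u\in H^d(Z;B)$ with $\mu^*u=\mathrm{pr}_1^*u+\mathrm{pr}_2^*u$. Such a class satisfies $\psi_m^*u=mu$.

\begin{lemma}\label{prim}
Let $\pi$ and $B$ be finitely generated $\Z_{(p)}$-modules, $i\ge1$, and $i+2\le d\le2p-1$. Then $\Prim^d(K(\pi,i);B)$ is zero unless $(i,d)=(1,2p-1)$. In that case it is annihilated by $p$.
\end{lemma}

\begin{proof}
A primitive class on a product of $H$-spaces is determined by its restrictions to the factors. So we may assume that $\pi$ and $B$ are cyclic modules. Let $m$ be a primitive root modulo $p$.

Let $i=1$. If $\pi=\Z_{(p)}$, the cohomology group is zero. If $\pi$ is finite, its reduced homology lies in odd degrees, and $\psi_l$ acts on $H_{2j-1}$ as $l^j$. Hence it acts on $H^d$ as $l^j$ with $j=\lceil d/2\rceil$, and primitive classes are annihilated by $l^j-l$ for all $l$. For $d\le2p-2$ we have $2\le j\le p-1$, and $m^j-m$ is prime to $p$. For $d=2p-1$ take $l=p$.

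Let $i\ge2$, so that $p$ is odd. By Cartan's computation \cite{C}, in degrees less than $2p$ the algebra $H^*(K(\pi,i);\mathbb F_p)$ is generated by $H^i=\mathrm{Hom}(\pi,\mathbb F_p)$ and $H^{i+1}=\mathrm{Ext}(\pi,\mathbb F_p)$. On these $\psi_m$ acts as $m$. A monomial of degree $d$ has $j$ factors with $2\le j\le p-1$, so $\psi_m^*-m$ is bijective on $H^d(K(\pi,i);\mathbb F_p)$. The group $H^d(K(\pi,i);\Z/p^s)$ is filtered by invariant subquotients of this finite group, so $\psi_m^*-m$ is bijective there too. Finally, $H^d(K(\pi,i);\Z_{(p)})$ is finitely generated over $\Z_{(p)}$ and therefore embeds in $\prod_sH^d(K(\pi,i);\Z/p^s)$.
\end{proof}

\begin{proof}[Proof of proposition \ref{hur}(2)]
We have $Y\simeq\Omega X$ for a CW complex $X$ with one vertex and no $1$-cells. The Hurewicz kernel commutes with the directed union of the finite subcomplexes of $X$, and with localization at $p$. So we may assume that all $\pi_i$ are finitely generated $\Z_{(p)}$-modules. The classes $\kappa_i$ are loops of the Postnikov invariants of $X$, hence primitive.

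Let $2\le k\le2p-2$, and assume inductively that $\kappa_i=0$ for $2\le i<k$. For such $i$ the projection $f:P_i\to P_{i-1}$ has a pointed section $\sigma$. The map $K_i\times P_{i-1}\to P_i$, $(x,y)\mapsto x\sigma(y)$, is then a homotopy equivalence. A class $u\in\Prim^{k+1}(P_i;\pi_k)$ restricts to zero on $K_i$ by lemma \ref{prim}, and therefore $u=f^*\sigma^*u$. Since $(f\times f)^*$ is injective, $\sigma^*u$ is primitive.

It follows that $\kappa_k$ comes from $\Prim^{k+1}(K(\pi_1,1);\pi_k)$. By lemma \ref{prim}, $\kappa_k=0$ if $k<2p-2$, which continues the induction, and $p\kappa_k=0$ if $k=2p-2$. Now apply \eqref{tau}.
\end{proof}

\section{Multisimplicial groups of cubes and their group rings}\label{sC}

The groups below are explicit nerves of crossed $n$-cubes in the sense of \cite{L,ES}, and the normal form is the one used for Host--Kra cube groups \cite[Appendix E]{GT}. Homotopy and homology groups of a multisimplicial group mean those of its diagonal.

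\subsection{The group of all cubes}
For $\bm=(m_1,\dots,m_n)$ put $[\bm]=\prod_i\{0,\dots,m_i\}$. Let $\cH_\bm$ be the group of functions $c:[\bm]\to G$ such that $c(x)\equiv c(x')\bmod R_i$ whenever $x$ and $x'$ differ only in the $i$th coordinate. Precomposition with products of monotone maps makes these groups into an $n$-simplicial group $\cH=\cH(G;R_1,\dots,R_n)$.

A \emph{slice of type $I$} is a subset of $[\bm]$ obtained by fixing the coordinates in $I$. For a slice $U$ of type $I$ and $g\in R_I$, let $g^U\in\cH_\bm$ be the function equal to $g$ on $U$ and to $1$ elsewhere. For $a\in[\bm]$, put $\supp a=\{i:a_i\ne0\}$, and let $U_a$ be the slice of type $\supp a$ through $a$. Order $[\bm]$ linearly so that $|\supp a|$ is non-decreasing.

\begin{lemma}\label{normal}
Each $c\in\cH_\bm$ is uniquely an ordered product $\prod_ag_a^{U_a}$ with $g_a\in R_{\supp a}$.
\end{lemma}

\begin{proof}
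The point $a$ is the first point of $U_a$, so the $g_a$ are determined successively by the values of $c$. If an element of $\cH_\bm$ equals $1$ at all points before $a$, then its value at $a$ lies in $R_i$ for each $i\in\supp a$: compare with the point obtained by replacing $a_i$ by $0$. This proves existence.
\end{proof}

\begin{lemma}\label{nerve}
\begin{enumerate}
\item If the tuple is connected, the natural map $\cH\to G/R^{\nn}$ is a weak equivalence.
\item For any tuple with $n\ge2$, one has $\pi_j(\cH)=0$ for $j\ge n-1$.
\item There is a natural isomorphism
$$\pi_1\cH(G;R,S,T)\cong\frac{R\cap ST}{(R\cap S)(R\cap T)}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
In the first simplicial direction, $\cH$ is the nerve of the equivalence relation ``congruent modulo $R_1$'' on $\cH(G;R_2,\dots,R_n)$. Hence there is a natural weak equivalence
\begin{equation}\label{quot}
\cH\longrightarrow\frac{\cH(G;R_2,\dots,R_n)}{\cH(R_1;R_1\cap R_2,\dots,R_1\cap R_n)}.
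\end{equation}
The right side embeds in $\cH(G/R_1;\bar R_2,\dots,\bar R_n)$, where bars denote images. If the tuple is connected, then $R_I$ maps onto $\bigcap_{i\in I}\bar R_i$, so the embedding is onto by lemma \ref{normal}. The tuple $(\bar R_2,\dots,\bar R_n)$ is again connected, and (1) follows by induction.

Pairs are connected, so (2) holds for $n=2$. The homotopy exact sequence of \eqref{quot} gives (2) by induction. For $n=3$ the same sequence identifies $\pi_1(\cH)$ with the kernel of $R/(R\cap S)(R\cap T)\to G/ST$.
\end{proof}

\subsection{Removing the top corner}
Assume in this subsection that $n\ge2$ and $\|R\|=1$. Then $N=R_{\nn}$ is abelian. Let $\cG_\bm\subseteq\cH_\bm$ consist of the elements with $g_a=1$ whenever $\supp a=\nn$. Note that $\cG_\bm=\cH_\bm$ if some $m_i$ is zero.

\begin{lemma}\label{sub}
$\cG_\bm$ is the subgroup generated by the elements $g^U$, where $U$ is a slice of type $I\ne\nn$ and $g\in R_I$. These subgroups form an $n$-simplicial group $\cG=\cG(G;R_1,\dots,R_n)$.
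\end{lemma}

\begin{proof}
Consider only points whose support is a proper subset of $\nn$, and put $E_a=\{g^{U_a}:g\in R_{\supp a}\}$. For $a<b$ we have
$$[g^{U_a},h^{U_b}]=[g,h]^{U_a\cap U_b}.$$
This is trivial if $\supp a\cup\supp b=\nn$, because $\|R\|=1$. Otherwise it is trivial or lies in some $E_{b'}$ with $b'\ge b$. By descending induction on $a$, the ordered product $\prod_{b\ge a}E_b$ is a subgroup. Thus $\cG_\bm$ is a subgroup.

The indicator function of a slice of type $I$ is an integer combination of those of the $U_a$ with $\supp a\subseteq I$. So $\cG_\bm$ contains all the stated generators. Finally, the preimage of a slice of type $I$ under a product of monotone maps is a disjoint union of slices of type $I$.
\end{proof}

\begin{lemma}\label{top}
The group $\cN=\cG(N;N,\dots,N)$ is a $K(N,n-1)$, and the inclusion $\cN\subseteq\cG$ induces an isomorphism on $\pi_{n-1}$.
\end{lemma}

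\begin{proof}
The group of all functions $[\bm]\to N$ is $N\otimes\bigotimes_i\Z^{m_i+1}$, and $\cN_\bm$ is generated by the functions independent of at least one coordinate. The quotient is $N\otimes\bigotimes_i(\Z^{m_i+1}/\Z)$. The simplicial group $m\mapsto\Z^{m+1}$ is contractible, and its quotient by the constants is a degreewise free $K(\Z,1)$. By the Eilenberg--Zilber theorem, $\cN$ is the kernel of a surjection from a contractible group onto a $K(N,n)$. This proves the first claim.

By lemma \ref{normal}, reduction modulo $N$ gives an exact sequence
\begin{equation}\label{ext}
1\to\cN\to\cG\to\cH(G/N;R_1/N,\dots,R_n/N)\to1.
\end{equation}
The second claim follows from lemma \ref{nerve}(2).
\end{proof}

\subsection{Homology}
Write $\mathbf 1=(1,\dots,1)$. For $c\in\cH_{\mathbf 1}$ put
$$\delta(c)=\sum_{x\in\{0,1\}^n}(-1)^{n-x_1-\dots-x_n}c(x)\in\br_{\nn}.$$
For an $n$-simplicial subgroup $\cK\subseteq\cH$, let $\delta(\cK)$ be the additive span of the elements $\delta(c)$ with $c\in\cK_{\mathbf 1}$.

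\begin{lemma}\label{hom}
Let the tuple be almost connected, $n\ge2$, and suppose that $\cK_\bm=\cH_\bm$ whenever some $m_i$ is zero. Then there is a natural isomorphism $H_{n-1}(\cK)\cong\br_{\nn}/\delta(\cK)$.
\end{lemma}

\begin{proof}
The homology of $\cK$ is that of the total complex $C=\bigoplus_\bm\Z[\cK_\bm]$. Its differential $d$ is a sum of anticommuting partial differentials $d_1,\dots,d_n$. For non-empty $\beta\subseteq\nn$, let $C(\beta)$ be the subcomplex where $m_i=0$ for all $i\in\beta$. By lemma \ref{nerve}(1), the augmentation $C(\beta)\to\Z[G/R^{\nn\setminus\beta}]$ is a quasi-isomorphism.

Put $C'=\sum_iC(\{i\})$. Then $C$ and $C'$ agree in degrees below $n$, and $C_n=C'_n\oplus\Z[\cK_{\mathbf 1}]$. Hence $H_{n-1}(C)$ is the quotient of $H_{n-1}(C')$ by the classes of the cycles $dc$ with $c\in\cK_{\mathbf 1}$.

Let $e_\beta$ be the oriented faces of the simplex with vertex set $\nn$. Form the Mayer--Vietoris complex $L=\bigoplus_\beta e_\beta\otimes C(\beta)$, with differential $\partial\otimes1+(-1)^{|\beta|-1}1\otimes d$. There are quasi-isomorphisms
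$$C'\longleftarrow L\longrightarrow\bar L=\bigoplus_\beta e_\beta\otimes\Z[G/R^{\nn\setminus\beta}].$$
For the left one, observe that in a fixed multidegree $\bm$ the sets $\beta$ which occur are the faces of the simplex $\{i:m_i=0\}$. The top differential of $\bar L$ is $\Z[G]\to\bigoplus_i\Z[G/R_i]$, starting in degree $n-1$. Therefore $H_{n-1}(C')\cong\br_{\nn}$.

For $c\in\cK_{\mathbf 1}$, anticommutativity of the $d_i$ shows that
$$\sum_{\beta=\{i_1<\dots<i_s\}}e_\beta\otimes d_{i_s}\cdots d_{i_1}c$$
is a cycle in $L$. It maps to $dc$ in $C'$ and to $\pm e_{\nn}\otimes\delta(c)$ in $\bar L$. So the class of $dc$ corresponds to $\pm\delta(c)$.
\end{proof}

\begin{lemma}\label{ideal}
If the tuple is almost connected and $\|R\|=1$, then $\delta(\cG)=\|\br\|$.
\end{lemma}

\begin{proof}
By definition, an element $c\in\cG_{\mathbf 1}$ has the form
$$c(x)=g_\emptyset\prod_{\emptyset\ne I\ne\nn}\Big(1+(g_I-1)\prod_{i\in I}x_i\Big),\qquad g_I\in R_I.$$
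Expanding, $\delta(c)$ is a sum of products $g_\emptyset(g_{I_1}-1)\cdots(g_{I_l}-1)$, where the proper subsets $I_1,\dots,I_l$ cover $\nn$. Such a product lies in $\br_{I_1}\br_{\nn\setminus I_1}$. Thus $\delta(\cG)\subseteq\|\br\|$.

Conversely, let $I$ be a non-empty proper subset of $\nn$, and put $\cH^I=\cH(G;(R_i)_{i\in I})$. We claim that $\br_I=\delta(\cH^I)$. This is clear for $|I|=1$. For $|I|\ge2$ the subtuple is connected, so $H_{|I|-1}(\cH^I)=0$ by lemma \ref{nerve}(1), and lemma \ref{hom} gives the claim.

Now take a partition $(I,J)$ and elements $c\in\cH^I_{\mathbf 1}$, $c'\in\cH^J_{\mathbf 1}$. The function $x\mapsto c(x|_I)c'(x|_J)$ is a product of two degenerate elements of $\cG_{\mathbf 1}$. Its image under $\delta$ is $\delta(c)\delta(c')$. Hence $\br_I\br_J\subseteq\delta(\cG)$.
\end{proof}

\section{Proofs of theorems \ref{main} and \ref{three}}\label{sP}

\subsection{Operations on tuples}

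\begin{lemma}\label{ops}
\begin{enumerate}
\item Let $L$ be normal in $G$, with $\|R\|\subseteq L\subseteq D(G,\|\br\|)$. Passing to $G/L$ replaces $Q$ by $D(G,\|\br\|)/L$ and preserves almost connectedness.
\item $Q$ takes restricted direct products of groups with $n$-tuples to direct sums.
\item $Q(G;R_1,\dots,R_n,R_n)=Q(G;R_1,\dots,R_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The group $L$ lies in every $R_i$, so intersections and products of the subgroups, and of the ideals, pass to the quotient. Also $(L-1)\Z[G]\subseteq\|\br\|$.

(2) Symmetric commutator subgroups are computed factorwise. Generalized dimension subgroups are preserved by the inclusions of the factors and by the projections onto them, so they are computed factorwise too.

(3) Partitions which keep the two copies of $R_n$ together give the old terms. The others give $[R_I\cap R_n,R_J\cap R_n]$ with $I\sqcup J=\langle n-1\rangle$. One of these sets, say $I$, is non-empty, and then the term lies in $[R_I,R_{J\cup\{n\}}]$. The same argument applies to the ideals.
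\end{proof}

\subsection{Proof of theorem \ref{main}}
By lemma \ref{ops}(1) we may assume that $\|R\|=1$. Lemmas \ref{hom} and \ref{ideal} give a natural isomorphism $H_{n-1}(\cG)\cong\br_{\nn}/\|\br\|$.

Apply this also to the connected tuple $(N,\dots,N)$ in $N$. If $\mathbf n$ is the augmentation ideal of $\Z[N]$, then lemma \ref{top} and the Hurewicz theorem give natural isomorphisms
$$N\cong\mathbf n/\mathbf n^2\cong H_{n-1}(\cN)\cong\pi_{n-1}(\cN)\cong\pi_{n-1}(\cG).$$
This proves \eqref{iso}. By naturality for the inclusion $N\subseteq G$, the Hurewicz homomorphism of $\cG$ becomes
$$N\longrightarrow\br_{\nn}/\|\br\|,\qquad g\longmapsto g-1.$$
Its kernel is $Q$. Let $Y$ be the identity component of the diagonal of $\cG$. Since $H_{n-1}(Y)$ is a direct summand of $H_{n-1}(\cG)$, we obtain (1). Statements (2) and (3) follow from proposition \ref{hur} with $k=n-1$. The converse statement is proved in \S\ref{sharp}.\qed

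\subsection{The case of three subgroups}
We prove theorem \ref{three}. Again assume that $\|R,S,T\|=1$. Let $X$ be the classifying space of $Y$. Then $\pi_3(X)=N$, and by \eqref{ext} and lemma \ref{nerve}(3),
$$A:=\pi_2(X)\cong\frac{R\cap ST}{(R\cap S)(R\cap T)}$$
naturally. Let $W$ be the group of pairs $(x,y)\in R\times S$ with $xy^{-1}\in T$. The map $W\to A$ given by the first coordinate is onto.

Let $\Gamma$ be Whitehead's quadratic functor, and put $\Phi(A)=\Ker(\Gamma(A)\to A\otimes A)$. It is shown in \cite[\S2.3]{IMW} that the kernel of $\pi_2(\Omega X)\to H_2(\Omega X)$ is the image of $\Phi(A)$ under Whitehead's map
$$\Gamma(A)\to\pi_3(X),\qquad\gamma(a)\mapsto a\circ\eta,$$
where $\eta$ is the Hopf map. The functor $\Phi$ preserves direct sums and directed colimits. Its values on cyclic groups therefore show that $\Phi(A)$ is generated by the elements $m\gamma(a)$ with $ma=0$.

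Suppose that $a$ is represented by $(x,y)\in W$. Consider the free group $F(u,v)$ with the normal closures of $u$, $v$ and $uv^{-1}$. All pairwise intersections of these subgroups equal $\gamma_2F$, and their symmetric commutator is $\gamma_3F$. So for $F/\gamma_3F$ the group $N$ is generated by $[u,v]$. Naturality for $u\mapsto x$, $v\mapsto y$ shows that $a\circ\eta$ is a power of $[x,y]$. Hence $D(G,\|\br,\bs,\bt\|)$ lies in the subgroup generated by the stated elements.

For the reverse inclusion, all congruences are modulo $\|\br,\bs,\bt\|$. For $b=(x,y)$ and $b'=(x',y')$ in $W$, put
$$q(b,b')=(x-1)(y'-1)-(y-1)(x'-1)\in\br\cap\bs\cap\bt.$$
This is additive in the first variable modulo the ideal, because for $b''=(x'',y'')$,
$$q(bb',b'')-q(b,b'')-q(b',b'')=(x-1)q(b',b'')+(x-y)(y'-1)(x''-1)\equiv0.$$
Also $q(b,b)=xy-yx\equiv[x,y]-1$. Suppose that $x^m=uv$ with $u\in R\cap S$ and $v\in R\cap T$. Then $w=u^{-1}y^m$ lies in $S\cap T$, and $b^m=(u,u)(v,w)$. Therefore
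$$[x,y]^m-1\equiv q(b^m,b)\equiv(u-1)(y-x)+(v-1)(y-1)-(w-1)(x-1)\equiv0.\qed$$

\section{Examples and counterexamples}\label{sE}

\subsection{Kernels of face maps}\label{sharp}
Let $\cF$ be a simplicial group and $k=n-1$. Take $G=\cF_k$, with the $n$ subgroups $\Ker d_0,\dots,\Ker d_k$.

This tuple is almost connected. Indeed, let $j\notin I$ and $I\cup\{j\}\ne\{0,\dots,k\}$. In a Kan complex, a compatible family of faces which omits at least one face has a filler. Hence $d_j$ maps $\bigcap_{i\in I}\Ker d_i$ onto the intersection of the corresponding face kernels in $\cF_{k-1}$. So factoring a proper subfamily by one of its members preserves intersections and yields a proper family of face kernels in $\cF_{k-1}$. The connectivity equalities follow by induction on $|J|$.

If $\cF_{k+1}$ is generated by degenerate elements, then $Q$ is the kernel of $\pi_k(\cF)\to H_k(\cF)$ \cite[\S5.1]{IMW}. For $n=2p-1$, it is shown there that the loop group of the Moore space $S^2\cup_pe^3$ gives $p$-torsion. For $n\ge2p$, take the Kan loop group of the minimal simplicial sphere $S^r$ with $r=n-2p+3\ge3$. By Serre's theorem $\pi_k(\cF)=\pi_{r+2p-3}(S^r)$ contains $\Z/p$, while $H_*(\Omega S^r)$ is torsion-free. This completes the proof of theorem \ref{main}.

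\subsection{Four subgroups}
Let $G$ be the free nilpotent group of class $3$ on $x_1,x_2,x_3,y_1,y_2,y_3$, and let $H$ be the free nilpotent group of class $3$ on $t_1,t_2,t_3$. For $i=1,2,3,4$, put
$$(a_i,b_i)=(0,1),\ (1,0),\ (1,1),\ (1,-1)$$
respectively. Define surjections $\phi_i:G\to H$ by $\phi_i(x_j)=t_j^{a_i}$ and $\phi_i(y_j)=t_j^{b_i}$, and let $R_i=\Ker\phi_i$. Then $x_j\in R_1$ and $y_j\in R_2$, so $G=R_1R_2$. Consider the element
$$w=[[x_1,x_2],y_3]\,[[x_2,x_3],y_1]\,[[x_3,x_1],y_2].$$
By the Jacobi identity, $w\in R_{\langle4\rangle}$.

Let $q$ be $0$ or a power of an odd prime, and put $G_q=G/G^{q^2}$, so that $G_0=G$. Equip $G_q$ with the images of the $R_i$. These are the kernels of the induced maps $G_q\to H/H^{q^2}$.

\begin{lemma}\label{out}
If $w^e\in\|R\|$ in $G_q$, then $q$ divides $6e$. In particular, $w\in G$ has infinite order modulo $\|R\|$.
\end{lemma}

\begin{proof}
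Let $E$ be the ordinary tensor product of the exterior algebra $\Lambda(e_1,e_2,e_3)$ and the free associative algebra $(\Z/q)\langle\xi,\zeta\rangle$. Grade it by exterior degree, so that $E_{\ge4}=0$. The assignment
$$\rho(x_j)=1+e_j\xi,\qquad\rho(y_j)=1+e_j\zeta$$
defines a homomorphism $\rho:G_q\to1+E_{\ge1}$. It satisfies $\rho(\gamma_sG_q)\subseteq1+E_{\ge s}$. We show that $\rho(\|R\|)=1$.

The first two lower central quotients of $G_q$ and of $H/H^{q^2}$ are free $\Z/q^2$-modules on the basic commutators. The determinants $a_ib_{i'}-a_{i'}b_i$ for $i\ne i'$ equal $\pm1$ or $\pm2$, so they are not zero divisors. Looking at abelianizations, we get $R_i\cap R_{i'}\subseteq\gamma_2G_q$. Thus $\rho[R_I,R_J]=1$ if $|I|=|J|=2$.

Let $g$ lie in three of the $R_i$. Write its class in $\gamma_2G_q/\gamma_3G_q$ additively as
$$\sum_{j<l}\big(\lambda_{jl}[x_j,x_l]+\nu_{jl}[y_j,y_l]\big)+\sum_{j,l}\mu_{jl}[x_j,y_l].$$
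The coefficient of $[t_j,t_l]$ in its image under $\phi_i$ is
$$a_i^2\lambda_{jl}+a_ib_i(\mu_{jl}-\mu_{lj})+b_i^2\nu_{jl}.$$
This vanishes for three values of $i$. By the Vandermonde determinant, $\lambda_{jl}=\nu_{jl}=0$ and $\mu_{jl}=\mu_{lj}$. The degree $2$ part of $\rho(g)$ is therefore
$$\sum_{j,l}\mu_{jl}\,e_je_l(\xi\zeta+\zeta\xi)=0.$$
So $\rho(g)\in1+E_3$ is central in $1+E_{\ge1}$, and $\rho[R_I,R_J]=1$ also when $|I|=3$.

Finally, each of the three factors of $w$ maps to $1+2e_1e_2e_3(\xi^2\zeta-\zeta\xi^2)$. Hence $\rho(w^e)=1+6e\cdot e_1e_2e_3(\xi^2\zeta-\zeta\xi^2)$.
\end{proof}

To show that a power of $w$ lies in the dimension subgroup, we use the Artin--Rees property of the augmentation ideal $\bg$ of a finitely generated nilpotent group \cite{NG,BrD}. It says that if $M'$ is a submodule of a finitely generated $\Z[G]$-module $M$, then for each $l$ there is a $k$ with $M'\cap\bg^kM\subseteq\bg^lM'$. The same holds after tensoring with $\Q$.

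\begin{lemma}\label{in}
There is an $e\ge1$ with $w^e\in D(G,\|\br\|)$.
\end{lemma}

\begin{proof}
Since $(w-1)^2\in\|\br\|$, we have $w^e-1\equiv e(w-1)$ modulo $\|\br\|$. It is therefore enough to prove that $w-1\in\|\br\|\otimes\Q$. From now on, replace all ideals by their spans in $\Q[G]$; this commutes with sums, products and finite intersections. Put $\mathbf u=\br_2\cap\br_3\cap\br_4$.

As $\bg=\br_1+\br_2$, we have $\bg\,\br_{\langle4\rangle}\subseteq\|\br\|$. By the Artin--Rees property there is an $l$ with
\begin{equation}\label{AR1}
\br_{\langle4\rangle}\cap\bg^l\subseteq\|\br\|.
\end{equation}
Applying the property to $\Q[G]/\mathbf u\subseteq\bigoplus_{i=2}^4\Q[G]/\br_i$, we find $k\ge l$ with
\begin{equation}\label{AR2}
\bigcap_{i=2}^4(\br_i+\bg^k)\subseteq\mathbf u+\bg^l.
\end{equation}

Let $\log$ denote the logarithmic series truncated at degree $k$. Put
$$X_j=\log x_j\in\br_1,\qquad Y_j=\log y_j,\qquad Z_{jj'}=X_jY_{j'}-Y_jX_{j'}.$$
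Modulo the $k$th power of the augmentation ideal of $\Q[H]$, we have $\phi_i(X_j)\equiv a_i\log t_j$ and $\phi_i(Y_j)\equiv b_i\log t_j$. Consequently $\phi_i(Z_{jj'})\equiv0$. Since $\phi_i$ is onto, $Z_{jj'}\in\br_i+\bg^k$ for all $i$. By \eqref{AR2}, $Z_{jj'}\in\mathbf u+\bg^l$.

By the Mal'cev correspondence, the logarithms of the elements of $G$ span a Lie algebra of class at most $3$ in $\Q[G]/\bg^k$. So the Baker--Campbell--Hausdorff formula gives, modulo $\bg^k$,
\begin{align*}
\log w&\equiv[[X_1,X_2],Y_3]+[[X_2,X_3],Y_1]+[[X_3,X_1],Y_2]\\
&=\sum_{\sigma\in\Sigma_3}\mathrm{sgn}(\sigma)\big(X_{\sigma1}X_{\sigma2}Y_{\sigma3}-Y_{\sigma1}X_{\sigma2}X_{\sigma3}\big)\\
&=\sum_{\sigma\in\Sigma_3}\mathrm{sgn}(\sigma)\big(X_{\sigma1}Z_{\sigma2,\sigma3}+Z_{\sigma1,\sigma2}X_{\sigma3}\big),
\end{align*}
where the brackets are ring commutators. The last sum lies in $\br_1\mathbf u+\mathbf u\br_1+\bg^l\subseteq\|\br\|+\bg^l$. Since $\log w\equiv w-1$ modulo $\|\br\|$, we get $w-1\in\|\br\|+\bg^l$. Both $w-1$ and $\|\br\|$ lie in $\br_{\langle4\rangle}$, so \eqref{AR1} gives $w-1\in\|\br\|$.
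\end{proof}

\subsection{Proof of theorem \ref{all}}
By lemma \ref{ops}(3) it suffices to treat $n=4$. The abelian group $Q(G;R_1,\dots,R_4)$ is finitely generated, being a subquotient of $G$. It is infinite by lemmas \ref{out} and \ref{in}, so it maps onto $\Z$. By lemma \ref{ops}(2), there is a restricted direct power $G'$ of $G$ whose quotient $Q$ maps onto $B$.

Let $L$ be the kernel of the resulting surjection $D(G',\|\br\|)\to B$. In $G'$ we still have $G'=R_1R_2$, so $[G',R_{\langle4\rangle}]\subseteq\|R\|\subseteq L$. Thus $L$ is normal. By lemma \ref{ops}(1), the generalized dimension quotient of $G'/L$ is $B$.

Now let $p$ be odd and $q=p^s$. The group $G_q$ is a finite $p$-group. With $e$ as in lemma \ref{in}, the image of $w^e$ belongs to $D(G_q,\|\br\|)$. By lemma \ref{out}, its order modulo $\|R\|$ is at least $q/6e$. Given a finite abelian $p$-group $B$, take $s$ so large that this order is at least the exponent of $B$. Then the quotient $Q$ of a finite direct power of $G_q$ maps onto $B$, and we conclude as before.\qed

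\end{document}
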